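\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rg}{rg}

\title{Stable type II blow-up of the one-dimensional wave equation with quadratic spatial derivative nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the first singularity of the equation $u_{tt}-u_{xx}=(u_x)^2$ for an open set of real analytic initial data. The stable blow-up solutions known so far are logarithmic and of type I, and it had been suggested that type II blow-up may not occur. We prove that it occurs and is stable. The solutions blow up at a single point, with
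$$\|u(t)\|_{L^\infty}\simeq (T-t)^{2\theta-2},\qquad \|u_x(t)\|_{L^\infty}\simeq (T-t)^{\theta-2},\qquad \theta=0.822\ldots$$
After rescaling they converge to one asymmetric profile, on the scale $(T-t)^\theta$, which is much wider than the light cone. The profile is a self-similar solution of $u_{tt}=(u_x)^2$, and the anomalous exponent $\theta$ is selected by analyticity at an irregular singular point. Neither is explicit. A change of variables reduces both the existence and the mode stability of the profile to a short list of inequalities between explicit polynomials.
\end{abstract}

\section{Introduction}

This paper concerns the first singularity formed by solutions $u:\R^{1+1}\to\R$ of
\begin{equation}\label{nlw}
u_{tt}-u_{xx}=(u_x)^2 .
\end{equation}
The equation models the dark energy field in cosmological effective field theories \cite{EHZ,HSAKW}. A smooth solution which is not global is defined below a Lipschitz curve $t=T(x)$. The model breaks down, and a simulation stops, at the minimum of this curve. Blow-up criteria and lifespan estimates are available \cite{EHZ,Ram,STT}, but they do not describe the singularity.

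Ghoul, Liu and Masmoudi \cite{GLM} discovered the solutions
\begin{equation}\label{planar}
u=-\alpha\log\big(\sqrt{1+\alpha}\,(T-t)\pm(x-x_0)\big)+\mathrm{const},\qquad \alpha>0,
\end{equation}
and proved their stability in the backward light cone of $(T,x_0)$. These solutions are of \emph{type I}: in the cone, $|u_x|\lesssim (T-t)^{-1}$, the rate dictated by the scaling $u\mapsto u(t/\lambda,x/\lambda)$. Faster blow-up is said to be of \emph{type II}. It is suggested in \cite{GLM} that type II blow-up may not exist, that logarithmic blow-up is generic, and that the first singularity could be a combination of logarithmic solutions.

However, \eqref{planar} is singular along a line of nonzero slope, so it is not a model for a minimum of $T(x)$. To our knowledge, no stable first singularity of \eqref{nlw} has been described. We construct one here, and it is of type II.

\subsection{Main results}

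In the regime we study, the term $u_{xx}$ is negligible. The reduced equation $u_{tt}=(u_x)^2$ has a two-parameter scaling group. For each $\theta\in(0,1)$ it admits the ansatz
\begin{equation}\label{ansatz}
u^*_{T,x_0,L}(t,x)=\frac{L^2}{(T-t)^{\gamma}}\,U\Big(\frac{x-x_0}{L(T-t)^\theta}\Big),\qquad \gamma=2-2\theta,\quad L>0,
\end{equation}
where, with $D_y=y\partial_y$,
\begin{equation}\label{profile}
(\gamma+\theta D_y)(\gamma+1+\theta D_y)U=(U')^2 .
\end{equation}
If $U'(0)\neq0$, then $y=0$ is an irregular singular point, and the Taylor series of $U$ has no reason to converge. Our first result gives an exponent for which it does.

\begin{thm}[Existence of an analytic profile]\label{thm:profile}
There exist $\theta\in(0.822,0.823)$ and a real analytic solution $U:\R\to(0,\infty)$ of \eqref{profile} with the following properties.
\begin{enumerate}[1)]
\item $U'(0)=1$, and the only critical point of $U$ is its maximum.
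\item There are functions $V_\pm$, positive and analytic in a neighborhood of $[0,\infty)$, such that
\begin{equation}\label{Vpm}
U(y)=|y|^{-\gamma/\theta}\,V_\pm(|y|^{-1/\theta})\qquad\text{for }\pm y>0 .
\end{equation}
\end{enumerate}
\end{thm}

From now on, $(\theta,U)$ is a pair given by the construction in Section \ref{sec:2}, and $u^*=u^*_{1,0,1}$. By \eqref{Vpm}, the function $u^*_{T,x_0,L}$ extends analytically across $t=T$ for $x\ne x_0$.

To state the stability result we keep the speed of sound as a parameter:
\begin{equation}\label{nlwe}
u_{tt}-\varepsilon u_{xx}=(u_x)^2,\qquad \varepsilon>0 .
\end{equation}
This is the same equation in other units, since $u$ solves \eqref{nlwe} if and only if $\varepsilon^{-1}u(t,\sqrt\varepsilon\,x)$ solves \eqref{nlw}. Let $\OO_\sigma$ be the space of bounded holomorphic functions on $\{|\im x|<\sigma\}$ which are real on $\R$, with the supremum norm. By \eqref{Vpm} there is $\sigma_0>0$ such that $U,D_yU,D_y^2U\in\OO_{2\sigma_0}$.

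\begin{thm}[Stable type II blow-up]\label{thm:main}
Let $0<\sigma\le\sigma_0$. There exist $\eta_0,c>0$ and $\delta\in(0,\gamma)$ such that the following holds. Let $\varepsilon>0$ and $w_0,w_1\in\OO_\sigma$ satisfy
$$\eta:=\varepsilon+\|w_0\|_{\OO_\sigma}+\|w_1\|_{\OO_\sigma}\le\eta_0,$$
and let $u$ be the solution of \eqref{nlwe} with
$$u(0,\cdot)=u^*(0,\cdot)+w_0,\qquad u_t(0,\cdot)=u^*_t(0,\cdot)+w_1.$$
Then there are parameters with $|T-1|+|x_0|+|L-1|\lesssim\eta$ such that $u$ exists and is smooth for
$$0\le t<T+c\min\{1,|x-x_0|^{1/\theta}\},\qquad x\in\R .$$
Moreover, for all $j\ge0$ and all $(t,x)\in[0,T]\times\R$ other than $(T,x_0)$,
\begin{equation}\label{mainest}
\big|\partial_x^j(u-u^*_{T,x_0,L})(t,x)\big|\lesssim_j\eta\,d^{\,\delta-\gamma-j\theta},\qquad d=\min\{1,\,T-t+|x-x_0|^{1/\theta}\}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
For every $\sigma>0$ there is a nonempty open set of data in $\OO_\sigma\times\OO_\sigma$ for which the solution of \eqref{nlw} has a finite first blow-up time $T$, and exactly one singular point $x_0$ at that time. For some $L>0$, as $t\to T$,
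$$\|u(t)\|_{L^\infty}\sim\frac{L^2\|U\|_{L^\infty}}{(T-t)^{2-2\theta}},\qquad \|u_x(t)\|_{L^\infty}\sim\frac{L\|U'\|_{L^\infty}}{(T-t)^{2-\theta}},\qquad u_x(t,x_0)\sim\frac{L}{(T-t)^{2-\theta}},$$
and $u(T,x)\sim V_\pm(0)L^{2/\theta}|x-x_0|^{2-2/\theta}$ as $x\to x_0^\pm$. The same conclusions hold for some data in $C_c^\infty(\R)\times C_c^\infty(\R)$.
\end{cor}

\begin{remark}[Comparison with logarithmic blow-up]
The rates are approximately $(T-t)^{-0.355}$ for $u$ and $(T-t)^{-1.178}$ for $u_x$, and they are attained on the axis of the backward light cone. Thus logarithmic type I blow-up is not the generic first singularity of analytic solutions. This is compatible with \eqref{planar} being the behavior at typical later points of the blow-up curve.
\end{remark}

\begin{remark}[The role of analyticity]
Along the light cone, high frequency perturbations of \eqref{nlw} are formally amplified by $\exp\int|u_x|\,dt$. Here this factor grows faster than any power of $(T-t)^{-1}$. We therefore do not expect stability in Sobolev spaces, but we do not prove instability.
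\end{remark}

\begin{remark}[Comparison with numerical simulations]
The profile is a skewed spike, and its mirror image is stable as well. A pair of such spikes is a natural candidate for the final stage of the ``M-type'' blow-up computed in \cite{EHZ} from Gaussian data. We do not prove that those particular data are attracted to it, nor that no other stable regime exists.
\end{remark}

\subsection{Related work}

The analysis of \cite{GLM} was carried over to time derivative nonlinearities by Gough \cite{Gough} and by Liu and Raees \cite{LR}. Del Pino, Gough and Musso \cite{dPGM} extended it to radial solutions of $u_{tt}-\Delta u=|\nabla u|^2$ which blow up on a sphere. Speck \cite{Speck} had treated related quasilinear equations. All these singularities are logarithmic and of type I. For power nonlinearities in one dimension, the self-similar profile is universal at non-characteristic points \cite{MZ}.

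The reduced equation $u_{tt}=(u_x)^2$ was studied in \cite{HSAKW,EHZ}. There the curvature blows up at a minimum of $u$, and \cite{HSAKW} finds the exponent $1.212\ldots$ for this ``V-type'' singularity. It is different from ours, and $u_{xx}$ is not negligible for similarity exponents larger than one.

Type II blow-up for wave equations is usually obtained by concentrating a stationary solution \cite{KST,RR,Collot}. Our mechanism is instead a self-similarity of the second kind in the sense of \cite{Bar}. The general strategy is to select the exponent of a reduced equation by a regularity condition, and to treat the remaining term as a perturbation. It was used for compressible fluids by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}.

\subsection{Outline of the proof}

There are three difficulties.
\begin{enumerate}
\item \textbf{The profile is not explicit.} The linearized reduced equation $w_{tt}=2u^*_xw_x$ is a heat equation in which $x$ plays the role of time. We use a variable $z$ which is the inverse square of the arclength of its diffusion metric. In this variable the profile is encoded by a function $P(z)$ that is very close to a cubic polynomial. A fixed point argument for its Taylor coefficients determines $P$ and $\theta$ together.

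\item \textbf{The eigenvalue problem is not self-adjoint.} A number $\lambda$ is an eigenvalue only if a certain formal series converges. As in \cite{CDG}, we remove the symmetry modes and then study a recurrence. Here the removal is done by Euclidean division in the spectral parameter. Convergence of the quotient forces an inequality between its first four coefficients, and this inequality fails in the whole closed right half-plane.

\item \textbf{The neglected term has the highest order.} On functions holomorphic in a disc, $D_y$ multiplies the $n$-th Taylor coefficient by $n$. The self-similar flow therefore gains two derivatives, which is enough to absorb $\varepsilon u_{xx}$. We use norms of Chemin--Lerner type \cite{CL} and the Lyapunov--Perron method as in \cite{Don,GLM}. The rest of the line is reached by a Cauchy--Kovalevskaya argument in the spirit of \cite{Nis}, applied at every scale.
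\end{enumerate}
The only numerical input is the evaluation of a few explicit polynomials with rational coefficients. Their values are listed in Lemma \ref{lem:table}.

\subsection{Structure of the paper}
Section \ref{sec:2} proves Theorem \ref{thm:profile}. Section \ref{sec:3} proves mode stability, and Section \ref{sec:4} turns it into estimates for the linearized flow. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:5}. The appendices contain the explicit computations.

\subsection{Notation}
We write $D_y=y\partial_y$ and $D_z=z\partial_z$. The coefficients of a power series $v$ are $v_n$. We say that $v$ \emph{converges} if its radius of convergence is positive. The norm $|v|_r=\sum_nr^n|v_n|$ is submultiplicative. Implicit constants may depend on $\sigma$, but not on $\varepsilon,w_0,w_1$.

\section{Construction of the blow-up profile}\label{sec:2}

We parametrize the exponents by $k\in I:=[1.647,1.649]$:
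$$\omega=\frac1\theta=\frac{k+2}3,\qquad a=2\omega-1=\frac{2k+1}3,\qquad \frac\gamma\theta=a-1 .$$
Then $0.822<\theta<0.823$, $\omega>1.215$, $a>1.431$ and $\gamma<\frac12$. For a function $H$, which will be $U'$, let
$$\mathcal L_\lambda\varphi=(\lambda+\gamma+\theta D_y)(\lambda+\gamma+1+\theta D_y)\varphi-2H\varphi' .$$
The derivative of \eqref{profile} is the equation $\mathcal L_\theta H=0$.

\subsection{A change of variables}

Suppose that $g$ is holomorphic near $z=0$, with real coefficients and $g(0)=1$. Suppose also that $P=(1-2D_z)g$ satisfies
\begin{equation}\label{Peq}
\E:=\frac{g^2(P-1)}z+gD_zP+\frac{(P+2k)(P-k)}3=0 .
\end{equation}
Define
\begin{equation}\label{defs}
\begin{gathered}
b=\frac{P+2k}{6g},\qquad A=g-4zb,\qquad f=\frac{g-1}z+b,\\
G(z)=\exp\int_0^z\Big(\frac1{A(z')}-1\Big)\frac{dz'}{z'},\qquad y=-2\omega^2zG(z),\qquad H(y)=G(z)A(z)^2 .
\end{gathered}
\end{equation}
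The map $z\mapsto y$ is biholomorphic near $0$, and $H(0)=1$.

\begin{lem}\label{lem:change}
The function $U(y)=\frac1{\gamma(\gamma+1)}+\int_0^yH$ solves \eqref{profile}. Moreover, for $\lambda=\theta\mu$ and every formal power series $C(z)$,
\begin{equation}\label{conj}
\mathcal L_\lambda\big(G^{1-\mu}HC\big)=\theta^2A^2G^{1-\mu}H\Big[\partial_zC+\big(D_z+\mu-\tfrac12+f\big)(D_z+\mu-1)C\Big].
\end{equation}
\end{lem}

\begin{proof}
From $2D_zg=g-P$ we get $(1+2D_z)b=(D_zP+3bP)/(3g)$. Hence
$$\E=\frac{3g^2}z\big[z(1+2D_z)b-2zb^2+2gb-a\big].$$
Together with $(1-2D_z)g=6gb-2k$ and $4a-2k=2\omega$, this gives
\begin{equation}\label{Ab}
z(1+2D_z)b=a-2Ab-6zb^2,\qquad (1-2D_z)A=2\omega-2Ab .
\end{equation}
We compute for small real $z\ne0$. By \eqref{defs}, $D_y=AD_z$ and $R:=2\omega^2H/y=-A^2/z$. The second equation in \eqref{Ab} gives $D_y(D_y+\omega)=A^2(D_z^2+(\frac12+b)D_z)$. With $\Lambda=\omega(\lambda+\gamma)=a+\mu-1$, it follows that
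\begin{equation}\label{conj1}
\begin{aligned}
\omega^2|y|^\Lambda\mathcal L_\lambda\varphi&=\big[D_y(D_y+\omega)-R(D_y-\Lambda)\big](|y|^\Lambda\varphi)\\
&=\frac{A^2}z\big[zD_z^2+z(\tfrac12+b)D_z+AD_z-\Lambda\big](|y|^\Lambda\varphi).
\end{aligned}
\end{equation}
The function $Y=|y|^aH$ is a constant multiple of $|y|^{2\omega}A^2/|z|$, so the same equation in \eqref{Ab} yields $D_zY=2bY$. The first equation in \eqref{Ab} now says that the last bracket in \eqref{conj1} annihilates $Y$ when $\Lambda=a$. Thus $\mathcal L_\theta H=0$. Since \eqref{profile} holds at $y=0$, it holds identically.

Finally, put $|y|^\Lambda\varphi=Y\chi$. As $A+5zb=1+zf$, the last bracket applied to $Y\chi$ equals
$$Y\big[z(D_z+\tfrac12+f)D_z+D_z-\mu+1\big]\chi.$$
Taking $\chi=|2\omega^2z|^{\mu-1}C$ gives \eqref{conj}. This is an identity between differential operators with holomorphic coefficients, so it also holds for formal series.
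\end{proof}

\subsection{Selection of the exponent}

We have $g_n=-P_n/(2n-1)$. The equations $\E_0=\E_1=\E_2=0$ are equivalent to
\begin{equation}\label{P123}
P_1=\frac{(2k+1)(k-1)}3,\quad P_2=\frac{P_1(6P_1-k-5)}3,\quad P_3=\frac{P_2(8P_1-k-8)+2P_1^2}3-P_1^3 .
\end{equation}
Set
$$B_n=\frac{(3/2)^n}{75\,n},\qquad\text{so that}\quad B_4=0.016875,\quad B_5=0.02025,\quad B_6<0.0254 .$$

\begin{prop}\label{prop:P}
For some $k\in I$, Eq.~\eqref{Peq} has a real solution which satisfies \eqref{P123} and $|P_n|\le B_n$ for all $n\ge4$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of $(k,P_4,P_5,\dots)$ with $k\in I$, $-B_4\le P_4\le0$, and $|P_n|\le B_n$ for $n\ge5$. It is convex, and compact in the product topology. Define $P_1,P_2,P_3$ by \eqref{P123}. Write $P=\bar P+\tilde P$ and $g=\bar g+\tilde g$, where $\bar P,\bar g$ are the Taylor polynomials of degree three. Let $\bar\E$ be the expression \eqref{Peq} evaluated at $(\bar P,\bar g)$, and let
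\begin{equation}\label{alphabeta}
\alpha=\frac{\bar g^2-1}z+\frac{2\bar P+k}3,\qquad\beta=\frac{2\bar g(\bar P-1)}z+D_z\bar P .
\end{equation}
Expanding \eqref{Peq}, we find
$$\E_n=\bar\E_n+\tilde P_{n+1}+\sum_{j=0}^5h_j(n-j)\tilde P_{n-j}+\mathcal N_n,\qquad h_j(n)=n\bar g_j+\alpha_j-\frac{\beta_j}{2n-1},$$
where
$$\mathcal N=(2\bar g+\tilde g)\tilde g\frac{\tilde P}z+\tilde g^2\frac{\bar P-1}z+\tilde gD_z\tilde P+\frac{\tilde P^2}3=O(z^7).$$

By Lemma \ref{lem:table}(i)--(ii), $h_0(4)\ge3.08$, and $h_0(n)\ge n-0.86$ for $n\ge5$. For $n\ge4$ the same lemma gives
$$|h_1(n)|\le0.93n-1.69,\qquad|h_2(n)|\le0.12n,\qquad|h_j(n)|\le0.03n\quad(j=3,4,5).$$
On $\mathcal K$ we have $|\bar g|_{2/3}\le1.68$, $|(\bar P-1)/z|_{2/3}\le1.17$ and
$$|\tilde g|_{2/3}\le\frac1{75}\sum_{n\ge4}\frac1{n(2n-1)}\le0.0021.$$
The $n$-th coefficients of $\tilde P/z$, $\tilde g$ and $D_z\tilde P$ are at most $\frac38nB_n$, $\frac1{28}nB_n$ and $nB_n$ in modulus. Also $\sum_{j=4}^{n-4}\frac1{j(n-j)}\le\sum_{j\ge4}j^{-2}\le\frac13$. Therefore
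$$\frac{|\mathcal N_n|}{nB_n}\le0.0021\Big(\frac38\cdot3.37+\frac{1.17}{28}+1\Big)+\frac1{9\cdot75}\le0.01 .$$

Consider the map $P_n\mapsto P_n'=P_n-\E_n/h_0(n)$, $n\ge4$. We check that it preserves the bounds defining $\mathcal K$.
\begin{itemize}
\item For $n=4$, $P_4'=-(\bar\E_4+P_5)/h_0(4)$ and $0.021\le\bar\E_4\le0.030$. Hence $-B_4\le P_4'\le0$.
\item For $n=5$, $h_0(5)|P_5'|\le0.01+B_6+2.03B_4\le0.07\le h_0(5)B_5$.
\item For $n\ge6$, we have $|\bar\E_n|\le0.014\,nB_n$, so
$$\frac{h_0(n)|P_n'|}{nB_n}\le0.014+\frac{1.5}n+\Big(0.62-\frac{1.12}n\Big)+0.054+0.019+0.01\le1-\frac{0.86}n .$$
Hence $|P_n'|\le B_n$.
\end{itemize}
Let $k'$ be the point of $I$ nearest to $k+\E_3$. We obtain a continuous self-map of $\mathcal K$, which has a fixed point by the Schauder--Tychonoff theorem. There $\E_n=0$ for $n\ne3$. By Lemma \ref{lem:table}(i), $\E_3=\bar\E_3+P_4$ is positive if $k=1.647$ and negative if $k=1.649$. So at the fixed point $k$ is interior to $I$, and $\E_3=0$.
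\end{proof}

We fix this solution. It is holomorphic for $|z|<\frac23$, and for $|z|\le\frac12$ it satisfies $|g-1|<\frac12$ and $|P-1|<1$. Hence $b$ and $f$ are holomorphic near the disc $|z|\le\frac12$, and $A>0$ on $[-\frac12,0]$.

\subsection{Continuation to the real line}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Lemma \ref{lem:change} gives $U$ near $0$. For large $\tau$ put $V_\pm(\tau)=\tau^{-\gamma}U(\pm\tau^{-\theta})$, which is \eqref{Vpm}. For $V=V_\pm$, Eq.~\eqref{profile} becomes
$$V''=J^2,\qquad J:=\omega(\gamma V+\tau V')=\mp\tau^{\theta-2}U'(\pm\tau^{-\theta}).$$
This equation has no singular point. Let $(\tau_*,\infty)$ be the maximal interval of existence. We must show that $\tau_*<0$. For large $\tau$ we have $V>0$ and $V'<0$, and by convexity this persists on $(\tau_*,\infty)$. At a zero of $J$ we have $J'=\omega(\gamma+1)V'<0$. So $J$ has at most one zero, and is positive to the left of it.

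Suppose that $J(\tau_1)>0$ for some $\tau_1>\max\{\tau_*,0\}$. On $(\max\{\tau_*,0\},\tau_1)$ we then have $(\tau^\gamma V)'>0$, and so $0<J\le\omega\gamma V\lesssim\tau^{-\gamma}$. Since $2\gamma<1$, the function $V''$ is integrable there. Thus $V,V'$ stay bounded and $\tau_*<0$. This applies to $V_-$, because $U'(0)=1$.

It remains to show that $J$ vanishes at a positive $\tau$ when $V=V_+$. If not, then $H=U'$ is positive as long as it exists for $y>0$. The functions $Z=D_yH/H$ and $R=2\omega^2H/y>0$ satisfy
$$D_yZ=RZ-(Z+a)(Z+a+\omega),\qquad D_yR=(Z-1)R .$$
The region $\{Z\le0.55,\ 0<R\le11\}$ is forward invariant, since $11\cdot0.55<1.981\cdot3.196$.

The formulas \eqref{defs} parametrize the solution for $z\in[-\frac12,0)$, with $Z=2Ab-a$ and $R=-A^2/z$. At $z=-\frac12$, Lemma \ref{lem:table}(i) and $\sum_{n\ge4}2^{-n}B_n\le0.0029$ give
$$0.445\le P\le0.454,\qquad1.491\le g\le1.494 .$$
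Hence $0<b\le0.42$ and $A\le2.334$, so that $Z\le0.53$ and $R\le10.9$. The solution therefore enters the invariant region. In particular $H/y$ is bounded from then on, the solution exists for all $y>0$, and $R\to0$.

For large $y$, $D_yZ$ is less than a negative constant while $-1\le Z\le0.55$. So $Z\le-1$ eventually. This gives $H\lesssim1/y$, that is, $|J|\lesssim\tau^{-\gamma}$. As before, $V_+$ is bounded as $\tau\to0$. But $H>0$ implies $V_+\ge\tau^{-\gamma}U(0)$, a contradiction.
\end{proof}

\section{Mode stability}\label{sec:3}

Since $H(0)=1$, the equation $\mathcal L_\lambda\varphi=0$ has a unique formal power series solution $\varphi_\lambda$ with $\varphi_\lambda(0)=1$. Its coefficients are polynomials in $\lambda$.

\begin{prop}\label{prop:mode}
Let $\re\lambda\ge0$. Then $\varphi_\lambda$ converges if and only if $\lambda\in\{0,\theta,1\}$. At these three values, $\partial_\lambda\varphi_\lambda$ diverges.
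\end{prop}

\subsection{Unstable eigenvalues induced by symmetries}

Differentiating \eqref{ansatz} with respect to $L$, $x_0$ and $T$ gives
\begin{equation}\label{modes}
\mathcal L_0(D_y-2)U=0,\qquad\mathcal L_\theta U'=0,\qquad\mathcal L_1U_1=0,\qquad U_1:=(\gamma+\theta D_y)U .
\end{equation}
None of the three functions vanishes at $0$. So $\varphi_\lambda$ converges for $\lambda=0,\theta,1$, that is, for $\mu=\lambda/\theta=0,1,\omega$.

Write $\varphi_\lambda=G^{1-\mu}HC(\mu)$. By \eqref{conj}, $(D_z+\mu-1)C(\mu)=(\mu-1)v(\mu)$, where $v_0=1$ and
\begin{equation}\label{rec}
(n+1)v_{n+1}+(\mu+n)\Big[(\mu+n-m)v_n+\sum_{j=1}^nf_jv_{n-j}\Big]=0,\qquad m:=\tfrac12-f_0 .
\end{equation}
For $\mu\ne1$, convergence of $\varphi_\lambda$ implies that of $v(\mu)$. If $\partial_\lambda\varphi_\lambda$ also converges, so does $\partial_\mu v(\mu)$. For $\mu=1$, convergence of $\partial_\lambda\varphi_\lambda$ implies that of $v(1)$.

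In particular $v(0)$ and $v(\omega)$ converge. Each $v_n$ is a polynomial in $\mu$. Let $q_n$ be its quotient by $\mu(\mu-\omega)$:
\begin{equation}\label{quot}
v(\mu)=\mu(\mu-\omega)\,q(\mu)+\frac{\omega-\mu}\omega\,v(0)+\frac\mu\omega\,v(\omega).
\end{equation}
Proposition \ref{prop:mode} is then a consequence of the following statement.

\begin{prop}\label{prop:q}
The series $q(\mu)$ diverges whenever $\re\mu\ge0$.
\end{prop}

\subsection{An inequality for convergent series}

Fix $r=0.4$ and $\xi=0.79$. For $n\ge1$ and $\re\mu\ge0$ let
$$(M_\mu v)_n=\frac{n+1}{\mu+n}v_{n+1}+(\mu+n-m)v_n+\sum_{j=1}^nf_jv_{n-j}.$$
Define
$$\|v\|_*=\sum_{n\ge4}r^{n-4}|v_n|,\qquad\Sigma(v)=\sum_{n\ge4}r^{n-4}\big|f_nv_0+f_{n-1}v_1+f_{n-2}v_2+f_{n-3}v_3\big| .$$
By Lemma \ref{lem:f}, $f_n$ is close to $\xi^n$. Since $\xi/(1-r\xi)\le1.155$, that lemma gives $F:=\sum_{j\ge1}r^j|f_j|\le0.525$ and
\begin{equation}\label{Sigma}
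\Sigma(v)\le1.155\,|\xi^3v_0+\xi^2v_1+\xi v_2+v_3|+0.05|v_0|+0.03|v_1|+0.022|v_2|+0.151|v_3| .
\end{equation}

\begin{lem}\label{lem:tail}
Let $v$ be holomorphic for $|z|<\frac12$, and let $\nu=\re\mu\ge0$. Then both $2.76|v_4|$ and
$$\Big(1.11+\frac\nu2\Big)|v_4|+(2.19+\nu)\,r|v_5|+(1.76+\nu)\sum_{n\ge6}r^{n-4}|v_n|$$
are at most $\|M_\mu v\|_*+\Sigma(v)$.
\end{lem}

\begin{proof}
For $n\ge4$,
$$(\nu+n-m)|v_n|\le|(M_\mu v)_n|+\frac{n+1}n|v_{n+1}|+\sum_{j=1}^{n-4}|f_j||v_{n-j}|+\Big|\sum_{i=0}^3f_{n-i}v_i\Big| .$$
Multiply by a number $\chi\in(0,1]$ if $n=4$, multiply by $r^{n-4}$ if $n\ge5$, and sum. All the series converge. Move the terms $|v_n|$, $n\ge4$, to the left. The coefficient of $r^{n-4}|v_n|$ is then at least
$$\chi(\nu+4-m)-F\ \ (n=4),\qquad\nu+5-m-F-\tfrac{25}8\chi\ \ (n=5),\qquad\nu+3-m-F\ \ (n\ge6).$$
Since $m\le0.714$, the choices $\chi=1$ and $\chi=\frac12$ give the two bounds.
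\end{proof}

\subsection{Proof of the mode stability}

\begin{proof}[Proof of Proposition \ref{prop:q}]
Suppose that $q=q(\mu)$ converges. For $\nu\in\{0,\omega\}$ we have $M_\mu-M_\nu=(\mu-\nu)M_{\mu,\nu}$, where
$$(M_{\mu,\nu}v)_n=v_n-\frac{n+1}{(\mu+n)(\nu+n)}v_{n+1}.$$
Apply $M_\mu$ to \eqref{quot} and use \eqref{rec}. We obtain, for the coefficients with $n\ge1$,
\begin{equation}\label{Mq}
M_\mu q=\theta\big(M_{\mu,0}v(0)-M_{\mu,\omega}v(\omega)\big).
\end{equation}
By continuity this also holds at $\mu=0$ and $\mu=\omega$.

The recurrence \eqref{rec} is the differential equation $\partial_zv+(D_z+\mu)(D_z+\mu-\frac12+f)v=0$. Its only singular point in $|z|<\frac12$ is the origin. So $v(0)$ and $v(\omega)$ are holomorphic in this disc. The same is true of $q$, which by \eqref{Mq} solves this equation with a holomorphic right-hand side. Lemma \ref{lem:tail} thus applies to all three series.

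\emph{Step 1: the source term.} We have
$$\|M_{\mu,\nu}v\|_*\le|v_4|+1.79\,r|v_5|+1.6\sum_{n\ge6}r^{n-4}|v_n| .$$
Since $M_\nu v(\nu)=0$, the second bound of Lemma \ref{lem:tail} gives
$$\|M_{\mu,0}v(0)\|_*\le\Sigma(v(0)),\qquad\|M_{\mu,\omega}v(\omega)\|_*\le0.6\,\Sigma(v(\omega)).$$
By \eqref{Sigma} and Lemma \ref{lem:table}(iii), $\Sigma(v(0))\le0.21$ and $\Sigma(v(\omega))\le0.18$. Hence $\|M_\mu q\|_*\le0.27$.

\emph{Step 2: an upper bound.} Write $q_n=(-1)^nQ_n(\mu)/n!$, so that $Q_0=0$ and $Q_1=1$. The first bound of Lemma \ref{lem:tail} and \eqref{Sigma} yield
\begin{equation}\label{Qineq}
|Q_4|\le1.68\,|Q_3-3\xi Q_2+6\xi^2|+0.22|Q_3|+0.1|Q_2|+2.61 .
\end{equation}
Let $X=|\mu|$ and
$$\bar Q(\mu)=(\mu^2+1.03\mu+0.31)(\mu^2+4.6\mu+4.8)(\mu^2+4.74\mu+7.2).$$
Lemma \ref{lem:table}(iv) gives
\begin{align*}
|Q_2|&\le1.6+1.8X+X^2,\\
|Q_3|&\le1.9+8.7X+10.1X^2+5.1X^3+X^4,\\
|Q_3-3\xi Q_2+6\xi^2|&\le2+4.5X+7.7X^2+5.1X^3+X^4,\\
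|Q_4-\bar Q|&\le0.5+0.7(X+X^2+X^3)+0.1(X^4+X^5).
\end{align*}
Inserting these in \eqref{Qineq}, we get
\begin{equation}\label{upper}
|\bar Q(\mu)|\le7.1+10.4X+16X^2+10.4X^3+2X^4+0.1X^5 .
\end{equation}

\emph{Step 3: a lower bound.} If $c_0,c_1>0$ and $\re\mu\ge0$, then
$$|\mu^2+c_1\mu+c_0|^2\ge X^4+(c_1^2-2c_0)X^2+c_0^2.$$
Multiplying the three resulting bounds gives
\begin{equation}\label{lower}
|\bar Q(\mu)|^2\ge114+600X^2+1550X^4+860X^6+176X^8+20X^{10}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{upper} and \eqref{lower} imply
$$1\le\frac{7.1^2}{114}+\frac{10.4^2}{600}+\frac{16^2}{1550}+\frac{10.4^2}{860}+\frac{2^2}{176}+\frac{0.1^2}{20}<0.94 .$$
This contradiction completes the proof.
\end{proof}

\section{Growth bound of the linearized flow}\label{sec:4}

\subsection{Functional setup}

Let $\tau=1-t$, $s=-\log\tau$ and $y=x/\tau^\theta$. Write
$$u=\tau^{-\gamma}\big(U(y)+\varphi(s,y)\big),\qquad u_t=\tau^{-\gamma-1}\big(U_1(y)+\psi(s,y)\big),\qquad\Phi=(\varphi,\psi).$$
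Then \eqref{nlwe} becomes
\begin{equation}\label{ss}
\partial_s\Phi=\mathbf L\Phi+\big(0,N_\varepsilon(\varphi)\big),\qquad N_\varepsilon(\varphi)=(\varphi')^2+\varepsilon e^{-\gamma s}(U''+\varphi''),
\end{equation}
where primes denote $\partial_y$, and
$$\mathbf L\Phi=\mathbf L_0\Phi+(0,2H\varphi'),\qquad\mathbf L_0\Phi=\big(\psi-(\gamma+\theta D_y)\varphi,\ -(\gamma+1+\theta D_y)\psi\big).$$
Fix $\rho=\sigma/2$. Let $\HH^j$ be the space of power series with finite norm
$$\|\varphi\|_{\HH^j}^2=\sum_{n\ge0}\rho^{2n}(n+1)^{2j}|\varphi_n|^2,$$
and let $\X=\HH^2\times\HH^1$. The space $\HH^1$ is an algebra which contains $H$, and its norm controls the supremum on $|y|\le\rho$. Hence $\mathbf L-\mathbf L_0$ is bounded on $\X$. The domain of both operators is $\HH^3\times\HH^2$.

Put $\gamma_n=\gamma+\theta n$. The solution of the free equation $\partial_s\Phi=\mathbf L_0\Phi+(0,N)$ is
\begin{equation}\label{free}
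\begin{aligned}
\varphi_n(s)&=e^{-\gamma_ns}\big[\varphi_n(0)+(1-e^{-s})\psi_n(0)\big]+\int_0^se^{-\gamma_n(s-s')}(1-e^{s'-s})N_n(s')\,ds',\\
\psi_n(s)&=e^{-(\gamma_n+1)s}\psi_n(0)+\int_0^se^{-(\gamma_n+1)(s-s')}N_n(s')\,ds' .
\end{aligned}
\end{equation}

\subsection{Spectral analysis of the generator}

\begin{prop}\label{prop:semigroup}
The operator $\mathbf L$ generates a strongly continuous semigroup $\mathbf S(s)$ on $\X$. Its spectrum in $\{\re\lambda\ge0\}$ consists of the algebraically simple eigenvalues $0,\theta,1$. If $\mathbf P$ is the corresponding Riesz projection, then $\|\mathbf S(s)(\mathbf I-\mathbf P)\|\lesssim e^{-2\delta s}$ for some $\delta\in(0,\gamma)$.
\end{prop}

\begin{proof}
By \eqref{free}, the free flow acts on the $n$-th pair of coefficients with norm at most $e^{-\gamma_ns}(1+(n+1)s)$. This is uniformly bounded, and tends to $0$ as $n\to\infty$ if $s>0$. So $\mathbf L_0$ generates a semigroup which is compact for $s>0$. Bounded perturbations preserve this property \cite[Theorem III.1.16]{EN}.

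By \cite[Corollary V.3.2]{EN}, the spectrum of $\mathbf L$ consists of eigenvalues of finite algebraic multiplicity, with finitely many in each right half-plane. Moreover, the growth bound of $\mathbf S(s)(\mathbf I-\mathbf P)$ is given by the remaining spectrum, and is therefore negative.

An eigenvector has the form $(\varphi,(\lambda+\gamma+\theta D_y)\varphi)$ with $\mathcal L_\lambda\varphi=0$, so $\varphi$ is a multiple of $\varphi_\lambda$. By Proposition \ref{prop:mode} and \eqref{modes}, the eigenvalues with $\re\lambda\ge0$ are exactly $0,\theta,1$. A Jordan block would give a convergent series $\tilde\varphi$ with $\mathcal L_\lambda\tilde\varphi+(\partial_\lambda\mathcal L_\lambda)\varphi_\lambda=0$. Then $\tilde\varphi-\partial_\lambda\varphi_\lambda$ would be a multiple of $\varphi_\lambda$, contrary to Proposition \ref{prop:mode}.
\end{proof}

\subsection{Gain of two derivatives}

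Let $\Y^j$ be the space of series whose coefficients are continuous in $s\ge0$, with finite norm
$$\|\varphi\|_{\Y^j}^2=\sum_{n\ge0}\rho^{2n}(n+1)^{2j}\sup_{s\ge0}e^{2\delta s}|\varphi_n(s)|^2 ,$$
and let $\Y=\Y^2\times\Y^1$. Since $\sum(n+1)^{-2}<\infty$,
\begin{equation}\label{embed}
\sup_se^{\delta s}\|\varphi(s)\|_{\HH^j}\le\|\varphi\|_{\Y^j}\lesssim\sup_se^{\delta s}\|\varphi(s)\|_{\HH^{j+1}} .
\end{equation}
Evolution equations are understood coefficient by coefficient.

\begin{prop}\label{prop:linear}
There is a linear map $\X\times\Y^0\to\Y\times\rg\mathbf P$, $(\Phi_0,N)\mapsto(\Phi,\mathbf c)$, which preserves real coefficients, such that
$$\partial_s\Phi=\mathbf L\Phi+(0,N),\qquad\Phi(0)=\Phi_0-\mathbf c,$$
$$\|\Phi\|_\Y\lesssim\|\Phi_0\|_\X+\|N\|_{\Y^0},\qquad\|\mathbf c-\mathbf P\Phi_0\|_\X\lesssim\|N\|_{\Y^0}.$$
\end{prop}

\begin{proof}
Use $1-e^{-s}\le s$ and $\gamma_n-\delta\gtrsim n+1$ in \eqref{free}. This shows that solutions of the free equation satisfy
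\begin{equation}\label{freeest}
\|\Phi\|_\Y\lesssim\|\Phi(0)\|_\X+\|N\|_{\Y^0}.
\end{equation}
Let $\Phi^0$ be the free solution with source $N$ and zero data, and let $\mathbf G=(0,2H\partial_y\varphi^0)$. Then $\mathbf G$ is continuous in $\X$, and $\|\mathbf G(s)\|_\X\lesssim e^{-\delta s}\|N\|_{\Y^0}$. On $\rg\mathbf P$ the semigroup extends to a group, which is bounded for negative times. Define
$$\Phi^1(s)=\mathbf S(s)(\mathbf I-\mathbf P)\Phi_0+\int_0^s\mathbf S(s-s')(\mathbf I-\mathbf P)\mathbf G(s')\,ds'-\int_s^\infty\mathbf S(s-s')\mathbf P\mathbf G(s')\,ds',$$
$$\mathbf c=\mathbf P\Phi_0+\int_0^\infty\mathbf S(-s')\mathbf P\mathbf G(s')\,ds'.$$
Then $\Phi=\Phi^0+\Phi^1$ solves the problem, and $\|\Phi^1(s)\|_\X\lesssim e^{-\delta s}(\|\Phi_0\|_\X+\|N\|_{\Y^0})$. By \eqref{embed}, it follows that $\|2H\varphi'\|_{\Y^0}\lesssim\|\Phi_0\|_\X+\|N\|_{\Y^0}$. We conclude by applying \eqref{freeest} to $\Phi$ with the source $N+2H\varphi'$.
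\end{proof}

\section{Nonlinear stability}\label{sec:5}

\subsection{Stable flow near the blow-up point}

Let $u_0=U+w_0$ and $u_1=U_1+w_1$ be the data of Theorem \ref{thm:main}. For $p=(T,x_0,\ell)$ near $p_0=(1,0,1)$, consider the change of variables
\begin{equation}\label{rescale}
u\mapsto T^2\ell^{-2}u(Tt,x_0+\ell x).
\end{equation}
It replaces $\varepsilon$ by $\varepsilon_p=\varepsilon T^2\ell^{-2}$ in \eqref{nlwe}, and it takes $u^*_{T,x_0,L}$ to $u^*$ if $L=\ell T^{-\theta}$. The data for \eqref{ss} become
$$\Phi_0(p)=\big(T^2\ell^{-2}u_0(x_0+\ell y)-U,\ \ T^3\ell^{-2}u_1(x_0+\ell y)-U_1\big).$$

\begin{prop}\label{prop:inner}
If $\eta$ is small, there is $p$ with $|p-p_0|\lesssim\eta$ such that \eqref{ss}, with $\varepsilon_p$ in place of $\varepsilon$, has a real solution with $\Phi(0)=\Phi_0(p)$ and $\|\Phi\|_\Y\lesssim\eta$.
\end{prop}

\begin{proof}
The map $p\mapsto\Phi_0(p)\in\X$ is continuous. By Taylor's formula,
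$$\Phi_0(p)=\mathbf J(p-p_0)+O(\eta+|p-p_0|^2),$$
where the columns of $\mathbf J$ are
$$(2U,3U_1),\qquad(U',U_1'),\qquad\big((D_y-2)U,(D_y-2)U_1\big).$$
By \eqref{modes}, the second and third are eigenvectors for $\theta$ and $0$. The first plus $\theta$ times the third is $(U_1,(1+\gamma+\theta D_y)U_1)$, an eigenvector for $1$. So $\mathbf J$ is an isomorphism from $\R^3$ onto the real part of $\rg\mathbf P$.

By \eqref{embed}, the algebra property and $\delta<\gamma$, we have $\|N_\varepsilon(0)\|_{\Y^0}\lesssim\varepsilon$ and
$$\|N_\varepsilon(\varphi)-N_\varepsilon(\tilde\varphi)\|_{\Y^0}\lesssim\big(\varepsilon+\|\varphi\|_{\Y^2}+\|\tilde\varphi\|_{\Y^2}\big)\|\varphi-\tilde\varphi\|_{\Y^2}.$$
Proposition \ref{prop:linear} and the contraction principle give, for $\eta+|p-p_0|$ small, a solution of \eqref{ss} with
$$\Phi(0)=\Phi_0(p)-\mathbf c(p),\qquad\|\Phi\|_\Y\lesssim\eta+|p-p_0| .$$
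The correction $\mathbf c(p)\in\rg\mathbf P$ is real and continuous in $p$, and $\mathbf c(p)=\mathbf J(p-p_0)+O(\eta+|p-p_0|^2)$. Hence $p\mapsto p-\mathbf J^{-1}\mathbf c(p)$ maps the ball $|p-p_0|\le K\eta$ to itself, for $K$ large and $\eta$ small. Brouwer's theorem gives $p$ with $\mathbf c(p)=0$.
\end{proof}

\subsection{The flow away from the blow-up point}

\begin{lem}\label{lem:outer}
Given $r_0,M>0$, there are $\eta_1,C>0$ with the following property. Let $t_1\le2$. Let $\bar u$ solve $\bar u_{tt}=(\bar u_x)^2$ for $0\le t\le t_1$ and complex $|x-x_1|<r_0$, be holomorphic in $x$, and satisfy $|\bar u_x|+|\bar u_{xx}|\le M$. Let $w^0,w^1$ be holomorphic in this disc, with
$$\eta':=\varepsilon+\sup|w^0|+\sup|w^1|\le\eta_1.$$
Then \eqref{nlwe} has a solution $\bar u+w$ for $0\le t\le t_1$ and $|x-x_1|<r_0/2$, holomorphic in $x$, such that $(w,w_t)|_{t=0}=(w^0,w^1)$ and $|w|\le C\eta'$.
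\end{lem}

\begin{proof}
We solve
$$w=w^0+tw^1+\int_0^t(t-t')\big[2\bar u_xw_x+(w_x)^2+\varepsilon w_{xx}+\varepsilon\bar u_{xx}\big]dt' .$$
Expand in powers of $x-x_1$. For $K\ge1$ set
$$[w]_j=\sum_{n\ge0}\Big(K+\frac n5\Big)^j\Big(\frac{3r_0}4\Big)^n\sup_{0\le t\le t_1}e^{-(K+n/5)t}|w_n(t)| .$$
The integral operator has norm at most one from $[\cdot]_0$ to $[\cdot]_2$. With constants depending only on $r_0$ and $M$,
$$[w_x]_0\lesssim K^{-1}[w]_2,\qquad[w_{xx}]_0\lesssim[w]_2,\qquad[\bar u_xw]_0\lesssim[w]_0,\qquad[w\tilde w]_0\le e^{2K}[w]_0[\tilde w]_0 .$$
Cauchy's estimates also give $[\bar u_{xx}]_0\lesssim1$ and $[w^0+tw^1]_2\lesssim K^2\eta'$. Choose $K$ large and then $\eta_1$ small. The right-hand side is then a contraction on a ball $[w]_2\le C\eta'$. Since $\frac34e^{-2/5}>\frac12$, the lemma follows.
\end{proof}

\subsection{Proof of stability of the type II blow-up}

\begin{proof}[Proof of Theorem \ref{thm:main}]
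Take $p$ from Proposition \ref{prop:inner} and apply \eqref{rescale}. We may then assume $T=L=1$ and $x_0=0$. Since $U,D_yU,D_y^2U\in\OO_{2\sigma_0}$ and $|p-p_0|\lesssim\eta$, the new data differ from those of $u^*$ by $O(\eta)$ in $\OO_{\sigma/2}$.

\emph{Inner region.} Proposition \ref{prop:inner} gives a solution which is holomorphic in $|x|<\rho\tau^\theta$ for each $\tau=1-t\in(0,1]$. There it satisfies
\begin{equation}\label{inner}
|u-u^*|+\tau|u_t-u_t^*|\lesssim\eta\,\tau^{\delta-\gamma}.
\end{equation}
Cauchy's estimates give \eqref{mainest} for $|x|\le\frac\rho2\tau^\theta$.

\emph{Far region.} By \eqref{Vpm}, $u^*=(\pm x)^{-\gamma/\theta}V_\pm(\tau(\pm x)^{-1/\theta})$ for $\pm x>0$. So there are $r_0\le\rho/4$, $c_1\in(0,1)$ and $M$ such that $\bar u=u^*$ satisfies the hypotheses of Lemma \ref{lem:outer}, with $t_1=1+c_1$, at every real $x_1$ with $|x_1|\ge\rho/2$. The lemma gives a solution near each such $x_1$ up to time $1+c_1$, and \eqref{mainest} holds at $x=x_1$.

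\emph{Intermediate region.} If $0<|x_1|<\rho/2$, define $\tau_1\in(0,1)$ by $|x_1|=\frac\rho2\tau_1^\theta$. The rescaling
$$u\mapsto\tau_1^\gamma\,u\big(1-\tau_1(1-t),\tau_1^\theta x\big)$$
fixes $u^*$, replaces $\varepsilon$ by $\varepsilon\tau_1^\gamma$, and moves $(1-\tau_1,x_1)$ to $(0,\pm\rho/2)$. By \eqref{inner} and $\delta<\gamma$, Lemma \ref{lem:outer} applies at $\pm\rho/2$ with $\eta'\lesssim\eta\tau_1^\delta$. Scaling back, we continue the solution to
$$1-\tau_1\le t\le1+c_1\tau_1,\qquad|x-x_1|<\tfrac12r_0\tau_1^\theta,$$
with $|u-u^*|\lesssim\eta\tau_1^{\delta-\gamma}$. For $1-\tau_1\le t\le1$ and $x=x_1$ we have $d\simeq\tau_1$, so Cauchy's estimates give \eqref{mainest}.

These local solutions are real and smooth for real $x$. It remains to identify them with the solution of the Cauchy problem. The speed of propagation is $\sqrt\varepsilon$. If $\sqrt\varepsilon\le\theta\rho$, the inner region contains the backward light cone of each of its points. If $\sqrt\varepsilon<r_0/8$, the backward cone of a point in the middle half of one of the rectangles above stays in that rectangle down to its base. The base lies either in $\{t=0\}$ or in the inner region. Uniqueness in light cones completes the proof.
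\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm:main} with the width $\sigma_0$ and $\varepsilon=\eta_0/2$. The asymptotics follow from \eqref{mainest} and \eqref{Vpm}, for an open ball of data in $\OO_{\sigma_0}\times\OO_{\sigma_0}$. For $\lambda>0$, the map $u\mapsto\varepsilon^{-1}u(t/\lambda,\sqrt\varepsilon x/\lambda)$ takes solutions of \eqref{nlwe} to solutions of \eqref{nlw} and preserves the family \eqref{ansatz}. It changes the width of the strip to $\lambda\sigma_0/\sqrt\varepsilon$, which is arbitrary.

For the last claim, multiply the data of $u^*$ by $\chi(x/X)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. By \eqref{Vpm}, the new data tend to zero in $C^1\times C^0$ on $\{|x|\ge X/2\}$ as $X\to\infty$. For large $X$, the local theory for \eqref{nlwe} gives a smooth bounded solution, with bounded gradient, for $0\le t\le2$ and $|x|\ge X/2+2\sqrt\varepsilon$. For $t\le T$ and $|x|\le X-2\sqrt\varepsilon$, the solution is unaffected by the cut-off. It therefore has the same singularity, and we rescale as before.
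\end{proof}

\appendix

\section{Explicit polynomials}

Besides \eqref{P123} and \eqref{alphabeta}, we use
\begin{gather*}
\bar\E_3=P_3\Big(\frac{k+11}3-\frac{12P_1}5\Big)+\frac{P_2(5P_1^2-5P_1-2P_2)}3,\\
\bar\E_4=\frac{P_2^2(7P_1-3)}9+\frac{P_3(21P_1^2-38P_1-16P_2)}{15},\\
b_0=\frac{1+2k}6,\qquad b_n=\frac{P_n}6-\sum_{j=1}^ng_jb_{n-j},\qquad f_n=g_{n+1}+b_n .
\end{gather*}
By \eqref{rec}, the polynomials $W_n=(-1)^nn!\,v_n(\mu)$ are
\begin{align*}
W_1&=\mu(\mu-m),\\
W_2&=(\mu+1)\big[(\mu+1-m)W_1-f_1\big],\\
W_3&=(\mu+2)\big[(\mu+2-m)W_2-2f_1W_1+2f_2\big],\\
W_4&=(\mu+3)\big[(\mu+3-m)W_3-3f_1W_2+6f_2W_1-6f_3\big].
\end{align*}
The polynomial $Q_n$ is the quotient of $W_n$ by $\mu(\mu-\omega)$. Note that $Q_4$ does not depend on $f_3$. Thus every coefficient in the next lemma is an explicit polynomial in $k$ with rational coefficients.

\begin{lem}\label{lem:table}
Let $k=1.648+\kappa/1000$, with $|\kappa|\le1$.
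\begin{enumerate}[(i)]
\item With errors at most $2\cdot10^{-4}$,
\begin{align*}
P_1&\approx0.9279+0.0019\kappa,&P_2&\approx-0.3342+0.0025\kappa,&P_3&\approx0.0228-0.0059\kappa,\\
b_1&\approx0.8191+0.0020\kappa,&b_2&\approx0.6246+0.0043\kappa,&b_3&\approx0.4954+0.0038\kappa,\\
m&\approx0.7119+0.0015\kappa,&f_1&\approx0.9305+0.0011\kappa,&f_2&\approx0.6200+0.0055\kappa,\\
\bar\E_3&\approx0.0082-0.0119\kappa,&\bar\E_4&\approx0.0254+0.0041\kappa.
\end{align*}
Also $|\bar\E_5|\le0.01$, $|\bar\E_n|\le0.002$ for $n=6,7,8$, and $\bar\E_n=0$ for $n\ge9$.
\item The polynomials $\alpha,\beta$ have degree five. With errors at most $0.012$ in each coefficient,
\begin{align*}
\alpha&\approx-0.640+1.702z-0.439z^2+0.036z^3-0.001z^4,\\
\beta&\approx1.856-1.463z+0.204z^2-0.057z^3+0.008z^4 .
\end{align*}
\item We have $v_1(0)=0$. With errors at most $0.006$ in each entry,
$$(v_2,v_3)(0)\approx(-0.465,-0.014),\qquad(v_1,v_2,v_3)(\omega)\approx(-0.613,-0.009,-0.028).$$
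\item The polynomials $Q_2,Q_3,Q_4$ are monic. With errors at most $0.01$ in each other coefficient,
\begin{align*}
Q_2&\approx\mu^2+1.79\mu+1.55,\\
Q_3&\approx\mu^4+5.08\mu^3+(10.02-0.02\kappa)\mu^2+(8.60-0.04\kappa)\mu+1.78-0.05\kappa,\\
Q_4&\approx\mu^6+(10.37-0.01\kappa)\mu^5+(43.75-0.05\kappa)\mu^4+(93.66-0.22\kappa)\mu^3\\
&\qquad+(102.67-0.47\kappa)\mu^2+(52.92-0.59\kappa)\mu+10.71-0.46\kappa .
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Substitute in the formulas above and expand in powers of $\kappa$. The stated errors cover the rounding and all omitted terms. As an aid to checking, we record rounded intermediate values at $\kappa=0$, where $\omega=1.216$:
\begin{align*}
\bar P&=1+0.927936z-0.334176z^2+0.022823z^3,\\
\bar g&=1-0.927936z+0.111392z^2-0.004565z^3,\\
(m,f_1,f_2)&=(0.711936,\ 0.93045,\ 0.62002),\\
W_2&=\mu^4+0.5761\mu^3-0.6290\mu^2-1.1355\mu-0.9305,\\
W_3&=\mu^6+3.8642\mu^5+3.8415\mu^4-3.5803\mu^3-8.6814\mu^2-2.0949\mu+0.0831,\\
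W_4&=\mu^8+9.152\mu^7+31.140\mu^6+40.467\mu^5-11.228\mu^4-71.927\mu^3-53.637\mu^2+\cdots
\end{align*}
The two omitted coefficients of $W_4$ do not affect $Q_4$.
\end{proof}

\section{The coefficients of $f$}

Recall that $r=0.4$ and $\xi=0.79$.

\begin{lem}\label{lem:f}
For the solution of Proposition \ref{prop:P}, let $E_j=\sum_{i\ge0}r^i|f_{j+i}-\xi^{j+i}|$. Then
$$E_1\le0.151,\qquad E_2\le0.022,\qquad E_3\le0.03,\qquad E_4\le0.05 .$$
\end{lem}

\begin{proof}
The bounds $|P_n|\le B_n$ give
$$\|\tilde P\|_*\le0.0335,\qquad\|\tilde g\|_*\le0.0048,\qquad\|\tilde g/z\|_*\le0.005.$$
By Lemma \ref{lem:table}(i), $|g-1|_r$ and $|\bar g-1|_r$ are at most $0.391$, and $|P+2k|_r\le4.73$. Hence $|1/\bar g|_r\le1.65$ and $|b|_r\le1.31$.

Put $d_n=b_n-\xi^n$ and $\tilde d=\sum_{n\ge4}d_nz^n$. The same lemma gives
$$|d_1|\le0.032,\qquad|d_2|\le0.005,\qquad|d_3|\le0.0064,\qquad|\xi^3+g_1\xi^2+g_2\xi+g_3|\le0.004 .$$
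Take the terms of order at least four in the identity $gb=(P+2k)/6$:
$$\bar g\tilde d=\frac{\tilde P}6-\tilde gb-(\xi^3+g_1\xi^2+g_2\xi+g_3)\frac{\xi z^4}{1-\xi z}-\big[\bar g\,(d_1z+d_2z^2+d_3z^3)\big]_{\ge4}.$$
Therefore
$$\|\tilde d\|_*\le1.65\,(0.0056+0.0063+0.0047+0.0071)\le0.04,$$
and $E_4\le\|\tilde d\|_*+\|\tilde g/z\|_*\le0.05$. Finally,
$$|f_3-\xi^3|\le|d_3|+B_4/7\le0.01,\qquad|f_2-\xi^2|\le0.01,\qquad|f_1-\xi|\le0.142.$$
The remaining bounds follow from $E_j=|f_j-\xi^j|+rE_{j+1}$.
\end{proof}

\end{document}
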